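\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
{\theorembodyfont{\slshape}
  \newtheorem{thm}{Theorem.}[section]
  \newtheorem{lemma}[thm]{Lemma.}
  \newtheorem{prop}[thm]{Proposition.}
  \newtheorem{cor}[thm]{Corollary.}}
{\theorembodyfont{\rmfamily}
  \newtheorem{definition}[thm]{Definition.}
  \newtheorem{remark}[thm]{Remark.}}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1. }}%
  {\nobreak\qquad$\scriptstyle\blacksquare$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CMD}{\mathcal M^\Delta}
\newcommand{\CMT}{\tilde{\mathcal M}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

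\begin{document}

\title{\Large\bf Brown Measures of Unbounded $R$--Diagonal Operators\\
by Way of High Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Haagerup and Schultz
which determines the Brown measure of every log--integrable
$R$--diagonal operator. A commutator of rank one gives the logarithm of
the relevant determinant up to an additive constant, and passing to
high powers of the operator removes the error. Neither additive free
convolution nor subordination is needed. We include a short
construction of the Brown measure of an arbitrary log--integrable
operator, and as an example we treat $z=xy^{-1}$ for a circular system
$(x,y)$.
\end{abstract}

\section{Introduction}

Throughout, $\tau$ is a faithful, normal, tracial state on a von
Neumann algebra $\CM$. An operator $T$ affiliated with $\CM$ belongs to
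the class $\CMD$ if $\tau(\log^+|T|)<\infty$, and it then has a
Fuglede--Kadison determinant
\[
\Delta(T)=\exp\tau(\log|T|).
\]
Completing an outline of Brown \cite{Bro}, Haagerup and Schultz
\cite[Theorem~2.7]{HS} attached to each $T\in\CMD$ a probability
measure $\mu_T$, its Brown measure, such that
\[
\log\Delta(T-\lambda\unit)=\int_\C\log|z-\lambda|\,\dd\mu_T(z),
\qquad\lambda\in\C.
\]
They went on to compute $\mu_T$ for all $T\in\CMD$ which are
$R$--diagonal \cite[Theorem~4.17]{HS}. If $|T|$ is not a scalar, the
answer is that $\mu_T$ is rotation invariant and
\begin{equation}\label{main}
\mu_T\Big(B\big(0,\CS_{\mu_{|T|^2}}(t-1)^{-\frac12}\big)\Big)=t,
\qquad \mu_{|T|}(\{0\})<t<1,
\end{equation}
where $\CS$ is Voiculescu's $S$--transform and $B(0,r)$ is the open
disc of radius $r$. The purpose of this paper is to give a simpler
proof, in the same generality and with the construction of $\mu_T$
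included.

For bounded $T$, formula \eqref{main} is due to Haagerup and Larsen
\cite[Theorem~4.4]{HL}. They realize $T$ as a product of two free,
symmetrically distributed self--adjoint elements and compute
$\Delta(T-\lambda\unit)$ with the help of a formula for the spectral
radius of a product of free elements. The proof in \cite{HS} identifies
the symmetrized distribution of $|T-\lambda\unit|$ as an additive free
convolution. It then solves an implicit equation, integrates the
solution, takes boundary values in three separate ranges of
$|\lambda|$, and ends by appealing to the second half of the proof in
\cite{HL}. Zhong \cite{Zh} simplified these steps by means of
subordination functions. Belinschi, \'Sniady and Speicher
\cite[section~5]{BSS} recovered the bounded case from operator--valued
subordination. All of these arguments compute a determinant or a
regularized resolvent of $T-\lambda\unit$ exactly. We will see that a
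rough estimate is enough.

The paper is arranged as follows. In section~2 we construct $\mu_T$.
The plan is that of \cite{HS}, but the computation of a Laplacian is
replaced by a single operator inequality. Section~3 contains the
elementary facts that we need about the powers of an $R$--diagonal
operator and about the $S$--transform.

The new argument is in section~4. We show that if $U$ is a Haar unitary
which is $\ast$--free from $G\in\CMD$, then
\[
\big|\log\Delta(U-G)-\tfrac12\log\Delta(G^*G+\unit)\big|\le2.
\]
For $R$--diagonal $T$ and $r>0$, rotation invariance gives
$\Delta(T-r\unit)^n=\Delta(T^n-r^n\unit)$. The estimate, applied to the
$n$'th power, therefore improves itself to
\begin{equation}\label{compare}
\Big|\log\Delta(T-r\unit)-\frac1{2n}\log\Delta\big(|T^n|^2+r^{2n}\unit\big)\Big|
\le\frac2n.
\end{equation}
The $S$--transform of $|T^n|^2$ is $\CS_{\mu_{|T|^2}}^n$, and
\eqref{main} follows by comparing the slopes of the two terms in
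\eqref{compare} as functions of $\log r$. The exact formula for
$\Delta(T-\lambda\unit)$ comes out as a corollary. Beyond the basic
properties of freeness, the only result of free probability that enters
is the multiplicativity of the $S$--transform for positive operators
\cite{V,BV}. No result of \cite{HL} or \cite{HS} is assumed. In
section~5 we illustrate the theorem with the operator $z=xy^{-1}$.

The earlier work closest to our approach is the free multiplicative law
of large numbers of Tucci \cite{Tu} and of Haagerup and M\"oller
\cite{HM}. In \cite[Corollary~1]{HM}, formula \eqref{main} is used to
identify the limit distribution of $|T^n|^{1/n}$ with the radial part
of $\mu_T$. Inequality \eqref{compare} allows us to argue in the
opposite direction. For all bounded operators this identification is a
deep theorem of \cite{HS2}, a paper which itself builds on \cite{HS};
we do not use it. The factorization of $T^n-r^n\unit$ over the roots of
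unity already occurs in the proof of \cite[Lemma~2.20]{HS}, where it
gives an upper bound valid for all $T\in\CMD$. What freeness adds is
the matching lower bound.

\section{The Brown measure of a log--integrable operator}

Let $\CMT$ be the $\ast$--algebra of closed, densely defined operators
affiliated with $\CM$. The distribution of a self--adjoint $A\in\CMT$
with respect to $\tau$ is written $\mu_A$. Since $\CM$ is finite,
$T^*T$ and $TT^*$ have the same distribution for every $T\in\CMT$.

\begin{definition}
$\CMD$ consists of those $T\in\CMT$ for which
$\int\log^+u\,\dd\mu_{|T|}(u)<\infty$. For such $T$ we put
\[
\Delta(T)=\exp\Big(\int_{[0,\infty)}\log u\,\dd\mu_{|T|}(u)\Big)\in[0,\infty).
\]
\end{definition}

We take two groups of standard facts for granted. First, for
\emph{bounded} $A$ and $B$ one has $\Delta(AB)=\Delta(A)\Delta(B)$ and
$\log\Delta(\e^A)=\mathrm{Re}\,\tau(A)$ (cf.\ \cite{FuKa},
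\cite{Bro}). Second, the generalized singular numbers $s_t(T)$, which
as a function of $t\in(0,1)$ have distribution $\mu_{|T|}$, satisfy
\[
s_{2t}(S+T)\le s_t(S)+s_t(T),\qquad s_{2t}(ST)\le s_t(S)s_t(T),
\]
and $s_t(S)\le s_t(T)$ if $0\le S\le T$ (cf.\ \cite[section~2]{FaKo}).
On taking logarithms and integrating, one sees that $\CMD$ is a
$\ast$--algebra and that $\Delta$ is monotone on its positive elements.
As in \cite{HS}, multiplicativity is extended by clearing denominators.

\begin{lemma}\label{mult}
$\Delta(ST)=\Delta(S)\Delta(T)$ for all $S,T\in\CMD$.
\end{lemma}

\begin{pf}
For $X\in\CMD$ let $c(X)=(\unit+X^*X)^{-\frac12}$. Then $c(X)$ and
$Xc(X)=c(X^*)X$ are bounded, and by functional calculus,
\[
\Delta(c(X^*))=\Delta(c(X))>0,\qquad
\Delta(c(X^*)X)=\Delta(c(X^*))\Delta(X).
\]
If $B$ and $XB$ are bounded, the two factorizations
$c(X^*)\cdot XB=c(X^*)X\cdot B$ thus give
$\Delta(XB)=\Delta(X)\Delta(B)$. Now take $B=c(T)\,c(STc(T))$. Then
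$B$, $TB$ and $STB$ are bounded, $\Delta(B)>0$, and
$\Delta(ST)\Delta(B)=\Delta(STB)=\Delta(S)\Delta(TB)
=\Delta(S)\Delta(T)\Delta(B)$.
\end{pf}

Our goal in this section is \cite[Theorem~2.7]{HS}:

\begin{thm}\label{exist}
Let $T\in\CMD$. Then $f(\lambda)=\log\Delta(T-\lambda\unit)$ is
subharmonic on $\C$, and the distribution
$\mu_T=\frac1{2\pi}\nabla^2f$ is a probability measure. It is the only
probability measure on $\C$ for which
\begin{itemize}
\item[(i)] $\int_\C\log^+|z|\,\dd\mu_T(z)<\infty$,
\item[(ii)] $f(\lambda)=\int_\C\log|z-\lambda|\,\dd\mu_T(z)$ for all
$\lambda\in\C$.
\end{itemize}
Moreover,
\begin{equation}\label{means}
\frac1{2\pi}\int_0^{2\pi}f(r\e^{\mathrm i\theta})\,\dd\theta
=\int_\C\log\max\{r,|z|\}\,\dd\mu_T(z),\qquad r>0.
\end{equation}
\end{thm}

Subharmonicity comes from a lemma of F.~Larsen, which is proved in
\cite[Lemma~2.8]{HS} by differentiating twice. We exhibit a harmonic
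minorant instead.

\begin{lemma}\label{pencil}
For $A,B\in\CM$, the function $g(\lambda)=\log\Delta(A-\lambda B)$ is
subharmonic or identically $-\infty$.
\end{lemma}

\begin{pf}
The continuous functions
$g_\eps(\lambda)=\frac12\log\Delta(|A-\lambda B|^2+\eps\unit)$ decrease
to $g$ as $\eps\searrow0$, so it is enough to show that they are
subharmonic. Fix $\lambda$, and put
\[
X=A-\lambda B,\qquad Q=(X^*X+\eps\unit)^{-\frac12},\qquad D=QX^*BQ.
\]
Since $XQ^2X^*\le\unit$, we have $D^*D\le QB^*BQ$. Hence, for $w\in\C$,
\[
Q\big(|X-wB|^2+\eps\unit\big)Q=\unit-wD-\overline wD^*+|w|^2QB^*BQ
\ge|\unit-wD|^2.
\]
When $\|wD\|<1$, it follows that
\[
g_\eps(\lambda+w)-g_\eps(\lambda)\ge\log\Delta(\unit-wD)
=\mathrm{Re}\,\tau(\log(\unit-wD)).
\]
The right--hand side is harmonic in $w$ and vanishes at $0$. So
$g_\eps$ has the sub--mean value property on small circles around
$\lambda$.
\end{pf}

Recall (cf.\ \cite[chapters~2 and~3]{HK}) that a subharmonic function
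$f\not\equiv-\infty$ on $\C$ is locally integrable and that
$\nu=\frac1{2\pi}\nabla^2f$ is a positive measure. The mean $m(r)$ of
$f$ over the circle $|\lambda|=r$ is finite, tends to $f(0)$ as
$r\to0$, and satisfies Jensen's formula
\[
m(R)-m(r)=\int_r^R\nu(B(0,u))\,\frac{\dd u}u,\qquad 0<r<R.
\]

\begin{pf}[Proof of Theorem~\ref{exist}]
Let $g(w)=\log\Delta(\unit-wT)$. Multiplying on the right by $c(T)$ and
using Lemmas~\ref{mult} and~\ref{pencil}, we see that each of $f$ and
$g$ is subharmonic or identically $-\infty$. Since $g(0)=0$ and
$f(\lambda)=\log|\lambda|+g(1/\lambda)$, both are subharmonic, and the
means of $f$ satisfy $m(R)-\log R\to0$ as $R\to\infty$. Jensen's
formula then gives
\[
m(r)=\log r+\int_r^\infty\big(1-\mu_T(B(0,u))\big)\frac{\dd u}u.
\]
The convergence of this integral forces $\mu_T(\C)=1$, and by Tonelli's
theorem its value is $\int\log^+(|z|/r)\,\dd\mu_T(z)$. This proves
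\eqref{means} and (i). Letting $r\searrow0$ in \eqref{means} we get
(ii) for $\lambda=0$. The general case follows on replacing $T$ by
$T-\lambda\unit$, which translates both $f$ and $\mu_T$.

Suppose that a probability measure $\nu$ also satisfies (i) and (ii).
Since
\[
\big|\log|z-\lambda|\big|\le\log^-|z-\lambda|+\log(1+|\lambda|)+\log^+|z|,
\]
$\log|z-\lambda|$ is integrable with respect to
$\dd\nu(z)\,\dd\lambda$ when $\lambda$ is restricted to a compact set.
By Fubini's theorem we may therefore take the distributional Laplacian
under the integral sign in (ii), and we get $\nabla^2f=2\pi\nu$.
\end{pf}

\section{Powers of unbounded $R$--diagonal operators}

For $T\in\CMT$, let $W^*(T)$ be the smallest unital von Neumann
subalgebra with which $T$ is affiliated. Operators are
\emph{$\ast$--free} if these algebras are free. Two operators have the
\emph{same $\ast$--distribution} if a trace--preserving
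$\ast$--isomorphism between their algebras carries one to the other. A
unitary $U$ is a \emph{Haar unitary} if $\tau(U^k)=0$ for $k\ne0$. The
notion of $R$--diagonality \cite{NS} is extended in
\cite[Definition~3.3]{HS} as follows.

\begin{definition}
An operator is \emph{$R$--diagonal} if it has the same
$\ast$--distribution as a product $UH$, where $U$ is a Haar unitary and
$H\ge0$ is $\ast$--free from $U$.
\end{definition}

Everything we compute depends only on the $\ast$--distribution. So in
this section and the next \emph{we assume that $T=UH$, where
$H\in\CMT$ is $\ast$--free from the Haar unitary $U\in\CM$}. Positivity
of $H$ will not be needed.

If $\CN$ is a von Neumann subalgebra which is $\ast$--free from $U$, a
\emph{reduced word} is a product, possibly empty, whose factors
alternate between powers $U^k$, $k\ne0$, and elements of $\CN$ of trace
zero. Reduced words span the $\ast$--algebra generated by $U$ and
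$\CN$. By freeness, non--empty reduced words have trace zero, and two
reduced words are orthogonal in $L^2(\CM,\tau)$ unless they have the
same length and the same powers of $U$ in the same positions
(cf.\ \cite[chapter~1]{VDN}).

For free positive operators $A,B\in\CMT$, the distribution of
$A^{\frac12}BA^{\frac12}$ is by definition $\mu_A\boxtimes\mu_B$
(cf.\ \cite{BV}). The next lemma is known from \cite[section~3]{HL} and
\cite[Proposition~3.9]{HS}; we include its short proof.

\begin{lemma}\label{powers}
For $n\in\N$ one has $T^n=U^nG$, where $G$ is $\ast$--free from the
Haar unitary $U^n$. Moreover,
$\mu_{|T^n|^2}=\mu_{|T|^2}^{\boxtimes n}$.
\end{lemma}

\begin{pf}
Let $\CN=W^*(H)$. We claim that $U^n$ and the algebras
$U^{-k}\CN U^k$, $0\le k<n$, are $\ast$--free. Consider an alternating
product of powers $U^{nj}$, $j\neq0$, and trace zero elements of these
algebras. Between two successive elements of $\CN$ stands a power
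$U^{k-k'+nj}$, where $0\le k,k'<n$ and either $k\ne k'$ or $j\ne0$.
This exponent is not $0$. Hence the product is a non--empty reduced
word and has trace zero, as claimed.

With $H_k=U^{-k}HU^k$ we have $T^n=U^nH_{n-1}\cdots H_1H_0$, which
proves the first assertion. If $X$ and $Y$ are $\ast$--free, then
$|XY|^2=Y^*|X|^2Y$ has the same distribution as $|X|YY^*|X|$, namely
$\mu_{|X|^2}\boxtimes\mu_{|Y|^2}$. The second assertion follows by
induction on the number of factors.
\end{pf}

Let $\mu\ne\delta_0$ be a probability measure on $[0,\infty)$, and let
$t_0=\mu(\{0\})$. The function
$\psi_\mu(u)=\int\frac{uw}{1-uw}\,\dd\mu(w)$ is real analytic with
positive derivative on $(-\infty,0)$, and it maps this interval onto
$(t_0-1,0)$. The $S$--transform is the real analytic function
\[
\CS_\mu(\zeta)=\frac{1+\zeta}\zeta\,\psi_\mu^{-1}(\zeta),\qquad
t_0-1<\zeta<0.
\]
By the theorem of Voiculescu \cite{V}, in the form given in
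\cite[Corollary~6.6]{BV}, if $\mu,\nu\ne\delta_0$, then
$\mu\boxtimes\nu\ne\delta_0$ and
\begin{equation}\label{Smult}
\CS_{\mu\boxtimes\nu}(\zeta)=\CS_\mu(\zeta)\CS_\nu(\zeta)
\quad\text{for all $\zeta<0$ close to $0$.}
\end{equation}

For the rest of this section, suppose that $\mu=\mu_{|T|^2}$ is not a
Dirac measure. Then $t_0$ is the trace of the projection onto
$\ker(T)$. Put
\[
\rho(t)=\CS_\mu(t-1)^{-\frac12}\quad(t_0<t<1),\qquad
\lambda_1=\|T^{-1}\|_2^{-1},\qquad\lambda_2=\|T\|_2.
\]
Here the norms may be infinite, and $\lambda_1=0$ if $\ker(T)\ne0$. The
following facts are Lemmas~2, 4 and~5 of \cite{HM}. The
Cauchy--Schwarz argument for (a) is as in \cite[section~3]{Zh}.

\begin{lemma}\label{rho}
\begin{itemize}
\item[(a)] $\rho$ is an increasing homeomorphism of $(t_0,1)$ onto
$(\lambda_1,\lambda_2)$.
\item[(b)] If $n\in\N$, $t_0<t<1$ and $v=\frac t{1-t}\rho(t)^{2n}$, then
$\displaystyle\int\frac v{v+w}\,\dd\mu_{|T^n|^2}(w)=t$.
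\end{itemize}
\end{lemma}

\begin{pf}
(a) For $v>0$ let $q(v)=\int(v+w)^{-1}\dd\mu(w)$. Then
$t(v):=vq(v)=1+\psi_\mu(-1/v)$ increases from $t_0$ to $1$, and by the
definition of $\CS_\mu$,
\begin{equation}\label{param}
\rho(t(v))^2=\frac{v(1-t(v))}{t(v)}=\frac1{q(v)}-v.
\end{equation}
The derivative of this function is
$q(v)^{-2}\int(v+w)^{-2}\dd\mu(w)-1$. It is positive by the
Cauchy--Schwarz inequality, because $\mu$ is not a Dirac measure. By
monotone convergence, $1/q(v)\to\lambda_1^2$ as $v\to0$, and
$v(1-t(v))=\int\frac{vw}{v+w}\,\dd\mu(w)\to\lambda_2^2$ as
$v\to\infty$.

(b) For $t$ close to $1$, Lemma~\ref{powers} and \eqref{Smult} give
$\psi_{\mu_{|T^n|^2}}^{-1}(t-1)=\frac{t-1}t\rho(t)^{-2n}=-1/v$, which
is the stated identity. Both of its sides are real analytic in $t$, so
it holds on all of $(t_0,1)$.
\end{pf}

\section{The Brown measure of an $R$--diagonal operator in $\CMD$}

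We begin with a bound on the small singular values of $U-G$. The bound
can be read off from the exact formulas in \cite[section~4]{HS} and
\cite[section~3]{Zh}, but it has a direct proof. The tool is a
commutator of finite rank. This device is familiar from the work of
Connes \cite[IV.5]{Co} and Linnell \cite{Li} on free groups, and from
the use of Voiculescu's dual systems in regularity questions
\cite{CS,MSY}.

\begin{lemma}\label{small}
Let $U\in\CM$ be a Haar unitary which is $\ast$--free from $G\in\CMT$,
and let $Y=U-G$. Then
\[
\eps\,\tau\big((Y^*Y+\eps^2\unit)^{-1}\big)\le\tfrac12,\qquad\eps>0.
\]
\end{lemma}

\begin{pf}
If $G$ is replaced by $G1_{[0,k]}(|G|)$ and $k\to\infty$, the
corresponding operators $Y^*Y$ converge in measure, so their
distributions converge weakly. We may thus assume that $G$ is bounded,
and also that $\CM$ is generated by $U$ and $\CN=W^*(G)$. Let $\CM$ act
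on $L^2(\CM,\tau)$ by left multiplication. Let $J$ be the self--adjoint
unitary on this space which is $+1$ on the reduced words whose last
factor is a positive power of $U$, and $-1$ on all other reduced words,
including $\unit$.

Left multiplication by $U$, or by $a\in\CN$, turns a reduced word into
a linear combination of reduced words with the same last factor, with
two exceptions. One is a product $a\cdot b$ with $b\in\CN$; this stays
in $\CN$, where $J=-1$. The other is a product $U\cdot U^k$ with
$k\in\Z$; here the sign of $J$ changes only if $k=0$. Hence $J$
commutes with $\CN$, and
\begin{equation}\label{rankone}
(JY-YJ)\xi=(JU-UJ)\xi=2\tau(\xi)U,\qquad\xi\in L^2(\CM,\tau).
\end{equation}

Put $K=(Y^*Y+\eps^2\unit)^{-1}$ and $K'=(YY^*+\eps^2\unit)^{-1}$. Since
$Y^*Y$ and $YY^*$ have the same distribution, $\tau(K')=\tau(K)$,
$\|K'\|_2=\|K\|_2$ and $\|Y^*K'\|_2=\|YK\|_2$. Take $\xi=K$ in
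\eqref{rankone}, and form the inner product with $K'U$:
\begin{align*}
2\tau(K)^2&=\langle JYK,K'U\rangle-\langle JK,Y^*K'U\rangle\\
&\le2\|YK\|_2\|K\|_2
\le\frac1\eps\big(\|YK\|_2^2+\eps^2\|K\|_2^2\big)=\frac1\eps\,\tau(K).
\end{align*}
Thus $\eps\tau(K)\le\frac12$.
\end{pf}

\begin{lemma}\label{rough}
If, in addition, $G\in\CMD$, then
\[
\big|\log\Delta(U-G)-\tfrac12\log\Delta(G^*G+\unit)\big|\le2.
\]
\end{lemma}

\begin{pf}
By Tonelli's theorem and Lemma~\ref{small},
\[
\tfrac12\log\Delta(Y^*Y+\unit)-\log\Delta(Y)
=\int_0^1\eps\,\tau\big((Y^*Y+\eps^2\unit)^{-1}\big)\,\dd\eps
\in[0,\tfrac12].
\]
Moreover, $Y^*Y\le2(G^*G+\unit)$ and $G^*G\le2(Y^*Y+\unit)$, so each of
$Y^*Y+\unit$ and $G^*G+\unit$ is at most three times the other. The
total error is at most $\frac12+\frac12\log3<2$.
\end{pf}

We now return to $T=UH$ and apply this estimate to its powers.

\begin{prop}\label{approx}
Suppose that $T\in\CMD$. Then $\Delta(T-\lambda\unit)$ depends only on
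$|\lambda|$, and the functions
\[
F(a)=\log\Delta(T-\e^a\unit),\qquad
F_n(a)=\frac1{2n}\log\Delta\big(|T^n|^2+\e^{2na}\unit\big)
\]
satisfy $|F(a)-F_n(a)|\le2/n$ for all $a\in\R$ and $n\in\N$.
\end{prop}

\begin{pf}
If $|\gamma|=1$, then $\gamma U$ is a Haar unitary $\ast$--free from
$H$, so $\gamma T$ and $T$ have the same $\ast$--distribution. This
proves the first claim. Let $r=\e^a$, and write $T^n=U^nG$ as in
Lemma~\ref{powers}; then $G\in\CMD$. Since
$T^n-r^n\unit=\prod_{\gamma^n=1}(T-\gamma r\unit)$, Lemma~\ref{mult}
gives
\[
nF(a)=\log\Delta(T^n-r^n\unit)=na+\log\Delta(U^{-n}-r^{-n}G).
\]
On the other hand,
$nF_n(a)=na+\frac12\log\Delta(r^{-2n}G^*G+\unit)$. Now apply
Lemma~\ref{rough} to $U^{-n}$ and $r^{-n}G$.
\end{pf}

\begin{thm}\label{Rdiag}
Let $T\in\CMD$ be $R$--diagonal, and assume that $\mu_{|T|}$ is not a
Dirac measure. Let $t_0$ be the trace of the projection onto $\ker(T)$,
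and read $\|T^{-1}\|_2$ as $\infty$ if $t_0>0$.
\begin{itemize}
\item[(a)] $\CS_{\mu_{|T|^2}}$ is a strictly decreasing bijection of
$(t_0-1,0)$ onto $(\|T\|_2^{-2},\|T^{-1}\|_2^2)$.
\item[(b)] $\mu_T$ is rotation invariant, and
\[
\mu_T\big(B(0,\CS_{\mu_{|T|^2}}(t-1)^{-\frac12})\big)=t,\qquad t_0<t<1.
\]
No other probability measure on $\C$ has these two properties.
\item[(c)] $\mu_T(\{0\})=t_0$, and
$\mathrm{supp}(\mu_T)=\{\lambda\in\C\mid
\|T^{-1}\|_2^{-1}\le|\lambda|\le\|T\|_2\}$.
\end{itemize}
\end{thm}

\begin{pf}
Part (a) is Lemma~\ref{rho}(a). By Proposition~\ref{approx}, $\mu_T$ is
rotation invariant, and \eqref{means} becomes
\begin{equation}\label{radial}
F(a)=\int_\C\max\{a,\log|z|\}\,\dd\mu_T(z).
\end{equation}
Thus $F$ is continuous, and its left and right derivatives at $\log r$
are $\mu_T(B(0,r))$ and $\mu_T(\overline{B(0,r)})$, respectively.

Fix $t\in(t_0,1)$. The function $F_n$ is convex, since it has the
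non--decreasing derivative
\[
F_n'(a)=\int\frac{\e^{2na}}{\e^{2na}+w}\,\dd\mu_{|T^n|^2}(w).
\]
By Lemma~\ref{rho}(b), this derivative equals $t$ at
$a_n=\log\rho(t)+\frac1{2n}\log\frac t{1-t}$. Hence
$F_n(a)\ge F_n(a_n)+t(a-a_n)$ for all $a$. As $n\to\infty$,
$F_n\to F$ uniformly and $a_n\to\log\rho(t)$, so
\[
F(a)\ge F(\log\rho(t))+t(a-\log\rho(t)),\qquad a\in\R.
\]
Therefore $t$ lies between the one--sided derivatives of $F$ at
$\log\rho(t)$:
\[
\mu_T\big(B(0,\rho(t))\big)\le t\le\mu_T\big(\overline{B(0,\rho(t))}\big).
\]
For $t_0<t'<t$ we have $\rho(t')<\rho(t)$, so the second inequality,
used at $t'$, gives $t'\le\mu_T(B(0,\rho(t)))$. It follows that
$\mu_T(B(0,\rho(t)))=t$.

Finally, let $\nu$ be any rotation invariant probability measure with
$\nu(B(0,\rho(t)))=t$ for $t_0<t<1$. On $(\lambda_1,\lambda_2)$ the
function $r\mapsto\nu(B(0,r))=\rho^{-1}(r)$ increases strictly from
$t_0$ to $1$. The remaining mass $t_0$ lies in
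$\{|z|\le\lambda_1\}$, and this set is $\{0\}$ if $t_0>0$. This
determines $\nu$ and proves (c).
\end{pf}

\begin{remark}
The cases $t_0=0$ and $t_0>0$ are parts (a) and (b) of
\cite[Theorem~4.17]{HS}. In the arXiv version of that theorem the
$S$--transform is called increasing, which is a misprint for decreasing.
\end{remark}

The determinant formula \cite[Theorem~4.15]{HS}, from which
Theorem~\ref{Rdiag} was originally deduced, now follows by one
differentiation.

\begin{cor}
Let $T$ be as in Theorem~\ref{Rdiag}, and let $\lambda\in\C$.
\begin{itemize}
\item[(i)] If $\lambda_1<|\lambda|<\lambda_2$, there is exactly one
$v>0$ with $\tau((T^*T+v\unit)^{-1})=(|\lambda|^2+v)^{-1}$, and
\[
\Delta(T-\lambda\unit)^2=\frac{|\lambda|^2}{|\lambda|^2+v}\,\Delta(T^*T+v\unit).
\]
\item[(ii)] If $|\lambda|\le\lambda_1$, then
$\Delta(T-\lambda\unit)=\Delta(T)$.
\item[(iii)] If $|\lambda|\ge\lambda_2$, then
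$\Delta(T-\lambda\unit)=|\lambda|$.
\end{itemize}
\end{cor}

\begin{pf}
Parts (ii) and (iii) follow from \eqref{radial},
Theorem~\ref{Rdiag}(c) and Theorem~\ref{exist}(ii). In (i), the
existence and uniqueness of $v$ follow from \eqref{param} and
Lemma~\ref{rho}(a). Regard $t=t(v)$ and $r=\rho(t(v))$ as functions of
$v$, so that $q(v)=1/(r^2+v)$ and $t=v/(r^2+v)$. We must show that
\[
2F(\log r)-\log r^2=\log\Delta(T^*T+v\unit)-\log(r^2+v).
\]
Since $F'(\log r)=t$ and
$\frac{\dd}{\dd v}\log\Delta(T^*T+v\unit)=q(v)$, both sides have
derivative $-(r^2)'/(r^2+v)$. The left--hand side equals
$2\int\log^+(|z|/r)\,\dd\mu_T(z)$, and the right--hand side equals
$\log\Delta(\unit+T^*T/v)+\log t$. As $v\to\infty$ we have
$r\to\lambda_2$ and $t\to1$, so both tend to $0$ by dominated
convergence.
\end{pf}

\section{The operator $z=xy^{-1}$}

Let $(x,y)$ be a circular system. We recall that $x$ and $y$ are
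injective, that $x=u|x|$ with $u$ a Haar unitary and $u,|x|,y$
$\ast$--free, and that $|x|^2$ and $|y|^2$ have the $S$--transform
$1/(1+\zeta)$ (cf.\ \cite{VDN}). We recover the Brown measure of
$z=xy^{-1}$ and the $p$--norms of its powers, which were found in
\cite[Theorems~5.2(d) and~5.4(c)]{HS}. The calculation is essentially
the one given there.

\begin{thm}
For $n\in\N$ and $p>0$, the operator $z^n$ lies in $L^p(\CM,\tau)$
exactly when $p<\frac2{n+1}$, and then
\[
\|z^n\|_p^p=\frac{(n+1)\sin\big(\frac{\pi p}2\big)}
{\sin\big(\frac{(n+1)\pi p}2\big)}.
\]
In particular $z\in\CMD$. Its Brown measure has density
$\frac1\pi(1+|\lambda|^2)^{-2}$ on $\C$.
\end{thm}

\begin{pf}
The operator $|y^{-1}|^2$ is distributed as $|y|^{-2}$, and
$\psi_{\mu_{|y|^{-2}}}(1/s)=-1-\psi_{\mu_{|y|^2}}(s)$ for $s<0$. Its
$S$--transform is therefore $1/\CS_{\mu_{|y|^2}}(-1-\zeta)=-\zeta$. By
\eqref{Smult} and analyticity,
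$\CS_{\mu_{|z|^2}}(\zeta)=-\zeta/(1+\zeta)$ on $(-1,0)$, that is,
$\rho(t)^2=t/(1-t)$.

Since $z=uH$, where $H=|x|y^{-1}$ is $\ast$--free from $u$, sections~3
and~4 apply to $z$. In Lemma~\ref{rho}(b) we have
$v=(\frac t{1-t})^{n+1}$, so
\[
\int\frac w{v+w}\,\dd\mu_{|z^n|^2}(w)=\frac1{1+v^{\frac1{n+1}}},\qquad v>0.
\]
For $0<\beta<1$ and $w\geq0$ one has
$\int_0^\infty v^{\beta-1}\frac w{v+w}\,\dd v=\pi w^\beta/\sin(\pi\beta)$.
Taking $\beta=p/2<1$ and substituting $v=s^{n+1}$, we get
\[
\|z^n\|_p^p=\frac{(n+1)\sin(\pi\beta)}\pi
\int_0^\infty\frac{s^{(n+1)\beta-1}}{1+s}\,\dd s.
\]
The integral equals $\pi/\sin((n+1)\pi\beta)$ if $(n+1)\beta<1$ and is
infinite otherwise. As the spaces $L^p(\CM,\tau)$ decrease with $p$,
this also settles $p\ge2$. Finally, Theorem~\ref{Rdiag} gives
$\mu_z(B(0,r))=r^2/(1+r^2)$ for $r>0$, and rotation invariance yields
the density.
\end{pf}

{\small
\begin{thebibliography}{FuKa}

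\bibitem[BSS]{BSS} S.~T.~Belinschi, P.~\'Sniady and R.~Speicher,
Eigenvalues of non-Hermitian random matrices and Brown measure of
non-normal operators: Hermitian reduction and linearization method,
{\it Linear Algebra Appl.} {\bf 537} (2018), 48--83.

\bibitem[BV]{BV} H.~Bercovici and D.~Voiculescu, Free convolution of
measures with unbounded support, {\it Indiana Univ. Math. J.} {\bf 42}
(1993), 733--773.

\bibitem[Bro]{Bro} L.~G.~Brown, Lidskii's theorem in the type II case,
in {\it Geometric methods in operator algebras (Kyoto, 1983)}, Pitman
Res. Notes Math. Ser. {\bf 123} (1986), 1--35.

\bibitem[CS]{CS} I.~Charlesworth and D.~Shlyakhtenko, Free entropy
dimension and regularity of non-commutative polynomials, {\it J. Funct.
Anal.} {\bf 271} (2016), 2274--2292.

\bibitem[Co]{Co} A.~Connes, {\it Noncommutative Geometry}, Academic
Press, 1994.

\bibitem[FaKo]{FaKo} T.~Fack and H.~Kosaki, Generalized $s$-numbers of
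$\tau$-measurable operators, {\it Pacific J. Math.} {\bf 123} (1986),
269--300.

\bibitem[FuKa]{FuKa} B.~Fuglede and R.~V.~Kadison, Determinant theory
in finite factors, {\it Ann. of Math.} {\bf 55} (1952), 520--530.

\bibitem[HL]{HL} U.~Haagerup and F.~Larsen, Brown's spectral
distribution measure for $R$-diagonal elements in finite von Neumann
algebras, {\it J. Funct. Anal.} {\bf 176} (2000), 331--367.

\bibitem[HM]{HM} U.~Haagerup and S.~M\"oller, The law of large numbers
for the free multiplicative convolution, in {\it Operator Algebra and
Dynamics}, Springer, 2013; arXiv:1211.4457.

\bibitem[HS]{HS} U.~Haagerup and H.~Schultz, Brown measures of
unbounded operators affiliated with a finite von Neumann algebra,
{\it Math. Scand.} {\bf 100} (2007), 209--263; arXiv:math/0605251.

\bibitem[HS2]{HS2} U.~Haagerup and H.~Schultz, Invariant subspaces for
operators in a general II$_1$-factor, {\it Publ. Math. Inst. Hautes
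\'Etudes Sci.} {\bf 109} (2009), 19--111.

\bibitem[HK]{HK} W.~K.~Hayman and P.~B.~Kennedy, {\it Subharmonic
Functions}, Vol.~I, Academic Press, 1976.

\bibitem[Li]{Li} P.~A.~Linnell, Division rings and group von Neumann
algebras, {\it Forum Math.} {\bf 5} (1993), 561--576.

\bibitem[MSY]{MSY} T.~Mai, R.~Speicher and S.~Yin, The free field:
realization via unbounded operators and Atiyah property, {\it J. Funct.
Anal.} {\bf 285} (2023).

\bibitem[NS]{NS} A.~Nica and R.~Speicher, $R$-diagonal pairs: a common
approach to Haar unitaries and circular elements, in {\it Free
Probability Theory}, Fields Inst. Commun. {\bf 12} (1997), 149--188.

\bibitem[Tu]{Tu} G.~H.~Tucci, Limits laws for geometric means of free
random variables, {\it Indiana Univ. Math. J.} {\bf 59} (2010), 1--13.

\bibitem[V]{V} D.~Voiculescu, Multiplication of certain non-commuting
random variables, {\it J. Operator Theory} {\bf 18} (1987), 223--235.

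\bibitem[VDN]{VDN} D.~Voiculescu, K.~Dykema and A.~Nica, {\it Free
Random Variables}, CRM Monograph Series {\bf 1}, Amer. Math. Soc., 1992.

\bibitem[Zh]{Zh} P.~Zhong, Brown measure of $R$-diagonal operators,
revisited, arXiv:2204.01896.

\end{thebibliography}}

\end{document}
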